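\documentclass[a4paper,abstracton]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs,enumitem,esint,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathbb K}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\En}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\bb}{\mathsf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\,\mathrm d}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\av}[1]{\langle #1\rangle}
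\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent{\bfseries #1}\par\nopagebreak\smallskip}

\begin{document}
\title{Convergence of evolutions for viscoelastic bending-torsion rods without strain gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the bending-torsion theory of viscoelastic rods from three-dimensional, frame-indifferent Kelvin--Voigt viscoelasticity at finite strain, with no strain-gradient regularization. The energy density blows up under total compression, and the elastic and viscous coefficients may oscillate arbitrarily. As the thickness $h$ tends to zero, weak solutions, and time-discrete solutions with any vanishing step size, subconverge to the unique solution of a Kirchhoff rod equation with fading memory. For materials that are homogeneous along the axis, the limit is the gradient flow which Neukamm and Richter obtained with the help of strain gradients. This answers, for rods in the bending regime, their question whether these terms can be omitted.
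\end{abstract}

\section{Introduction}

Kirchhoff's theory describes a thin rod by an inextensible curve and a frame attached to it. For elastic rods at rest, its relation to three-dimensional elasticity is well understood. The energy was obtained as a $\Gamma$-limit in~\cite{MM03} by means of the rigidity estimate of~\cite{FJM}, and convergence of stationary points was shown in~\cite{MM08}. For composite rods with no periodic structure the $\Gamma$-limit was found in~\cite{MV}. Convergence of their stationary points was proved in~\cite{BPV} for small deflections and in~\cite{P} for large ones.

\medskip

Less is known for rods which creep. In the Kelvin--Voigt rheology, a slowly moving body with deformation $y$ satisfies
\begin{equation}\label{eq:KV}
-\operatorname{div}\big(DW(\nabla y)+\nabla y\,\D(Z)\dot Z\big)=f,\qquad Z=\tfrac12(\nabla y^T\nabla y-I),
\end{equation}
where $W$ is the elastic energy density and $\D$ the viscosity tensor. Frame indifference forces the viscous stress to depend on the velocity through $\dot Z$ only~\cite{A}. The dissipation then gives no direct control of $\nabla\dot y$, and global existence of weak solutions is a difficult open problem, see~\cite{MOS}. The usual remedy is to add higher derivatives of $y$ to the energy~\cite{MR}.

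Such strain gradients also underlie the derivations of simpler models from~\eqref{eq:KV}: linearized viscoelasticity in~\cite{FK18}, von K\'arm\'an plates in~\cite{FK20} and von K\'arm\'an rods in~\cite{FM}. The bending regime, where rotations are large, was reached recently by Neukamm and Richter~\cite{NR}. They consider a homogeneous rod, with three strain-gradient terms and initial data whose energies converge. In their introduction they state as an open problem the justification of these limits when no strain gradients are present. In this paper we solve that problem for rods in the bending regime. Our main theorem also allows arbitrary inhomogeneities and arbitrary initial data of bounded energy.

\medskip

To state the results, let $\omega\subset\R^2$ be a bounded, connected Lipschitz domain with area $1$ and barycenter $0$. The rod is $\Omega_h=(0,L)\times h\omega$, with points $x=(s,x')$, and it is clamped at $s=0$. We write $\av f=h^{-2}\int_{\Omega_h}f$ and $\|f\|_r=\av{|f|^r}^{1/r}$. The scaled elastic energy, the scaled strain and the work of the loads are
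\[
\En^h(y)=h^{-2}\av{W^h(x,\nabla y)},\qquad E(y)=\frac{\nabla y^T\nabla y-I}{2h},\qquad \ell(t,y)=\av{n(t,s)\cdot\partial_1y}.
\]
Here $n\in W^{1,1}(0,T;L^2((0,L),\R^3))$ is the resultant of the forces applied beyond $s$, so that both body forces and a terminal force are included. We set $\F^h=\En^h-\ell$. The hypotheses on the material and the notions of solution are given in Section~\ref{sec:model}. Besides weak solutions we consider \emph{incremental solutions} with time step $\tau$ and tolerance $\eps$, which always exist.

A configuration of the limit rod is determined by its curvature-torsion vector $a\in L^2((0,L),\R^3)$. With $a^\times v:=a\times v$, its frame and centerline are given by
\[
R_a'=R_a\,a^\times,\quad R_a(0)=I,\qquad r_a(s)=\int_0^sR_ae_1 .
\]
The moment exerted by the loads, expressed in a frame $R$, is
\[
\M(t,R)(s)=R(s)^T\int_s^LR(s')e_1\times n(t,s')\td s'.
\]
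The limit equation is the hereditary law
\begin{equation}\label{eq:limit}
a(t,s)=a_\circ(t,s)+\int_0^t\K(t-t',s)\,\M\big(t',R_{a(t')}\big)(s)\td t'.
\end{equation}
The matrix-valued kernel $\K$ and the free relaxation $a_\circ$ of the initial strain are constructed in Proposition~\ref{prop:kernel}. The kernel depends only on the linearized material, and $a_\circ=0$ if the rod is initially undeformed.

\begin{thm}\label{thm:main}
Assume \ref{M1}--\ref{M5}, and let the initial data $y^h_0\in\Y^h$ satisfy $\limsup_{h\to0}\En^h(y_0^h)<\infty$. Pass to a subsequence as in Proposition~\ref{prop:kernel}. Let each $y^h$ be a weak solution, or an incremental solution with parameters $\tau_h\to0$ and $\eps_h\to0$, starting from $y_0^h$. Then
\[
\sup_{t\in[0,T]}\Big(\|y^h(t)-r_{a(t)}\|_\infty+\|\nabla y^h(t)-R_{a(t)}\|_2\Big)\to0,
\]
where $a\in C([0,T];L^2((0,L),\R^3))$ is the unique solution of~\eqref{eq:limit}.
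\end{thm}

If the material does not vary along the axis, the limit can be described without memory by keeping track of the deformation of the cross-section. Let $\mathfrak p(x')=(0,x')$, and let $\HH$ be the space of all matrix fields on $\omega$ of the form
\begin{equation}\label{eq:H}
g=\sym\big(b\times\mathfrak p+ce_1\,\big|\,\partial_2\varphi\,\big|\,\partial_3\varphi\big),\qquad b\in\R^3,\ c\in\R,\ \varphi\in H^1(\omega,\R^3).
\end{equation}
The vector $b=:\bb(g)$ is determined by $g$. We put $\Omega=\Omega_1$ and $\mathcal X=L^2((0,L),\HH)$, and we identify a function $f$ on $\Omega_h$ with $f(s,hx')$ on $\Omega$.

\begin{thm}\label{thm:hom}
Assume \ref{M1}--\ref{M5} with $\A^h(x)=\A(x'/h)$ and $\D^h(x,0)=\D(x'/h)$. Let $y_0^h\in\Y^h$ have bounded energy, and let $E(y^h_0)\weakly E_0$ in $L^2(\Omega)$. Then $E_0\in\mathcal X$, and there is a unique $E\in C^1([0,T];\mathcal X)$ with $E(0)=E_0$ and
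\begin{equation}\label{eq:flow}
\int_\Omega(\D\dot E+\A E):g=\int_0^L\M\big(t,R_{\bb(E)}\big)\cdot\bb(g)\qquad\text{for all }g\in\mathcal X .
\end{equation}
\begin{enumerate}[label=\emph{(\alph*)}]
\item For weak and incremental solutions as in Theorem~\ref{thm:main}, and for every $t$, we have $E(y^h(t))\weakly E(t)$ and $\nabla y^h(t)\to R_{\bb(E(t))}$ in $L^2(\Omega)$.
\item Suppose also that $\En^h(y_0^h)\to\frac12\int_\Omega\A E_0:E_0$. Then \emph{(a)} holds for curves of maximal slope as well. For these, and for weak solutions, $\En^h(y^h(t))\to\frac12\int_\Omega\A E(t):E(t)$ for every $t$.
\end{enumerate}
\end{thm}

\begin{remark}
Equation~\eqref{eq:flow} is the limit model of~\cite{NR}, and part (b) is the analogue of their convergence theorem with the strain gradients deleted. Their place is taken by conditions on the material at large strains: \ref{M2}, \ref{M3} and uniform bounds on the viscosity.
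\end{remark}

\begin{remark}
We do not prove that time-continuous solutions exist for fixed $h$. For incremental solutions the theorems are unconditional. Since no relation between $h$, $\tau_h$ and $\eps_h$ is required, $\tau_h$ and $\eps_h$ may be taken as small as one wishes.
\end{remark}

The proof rests on the method of~\cite{BPV,P}, a relative of the oscillating test functions of~\cite{MT}. The nonlinear equation is tested with a rotated relaxation sequence, equi-integrability removes the nonlinear remainder, and an orthogonality property identifies the limit without an explicit stress-strain relation. We adapt it in two steps.

First, the relaxation sequence becomes the linear creep response of the rod to a terminal couple, and it is used backwards in time, as in the reciprocity theorem of linear viscoelasticity. That oscillating Kelvin--Voigt materials produce memory is known in the linear theory~\cite{FS}.

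Second, without strain gradients $\nabla y$ need not be uniformly close to $\SO(3)$, so adding a test function may destroy the sign of the determinant. Following~\cite{B}, test functions of the form $\phi\circ y$ were used in~\cite{MS,DM} for homogeneous bodies at lower energies. We rewrite an arbitrarily oscillating test function in this form separately on each piece of length $h$. This needs no injectivity of $y$. The test function is never differentiated in time, so no bound on $\nabla\dot y$ is needed either.

\section{Preliminaries}

\subsection{Notation}
We denote by $\Sym$ the symmetric $3\times3$ matrices and by $\fint$ the mean value. For small $h$ let $N=\lfloor L/h\rfloor$, $s_j=jh$ and $x_j=s_je_1$. For $0\le j\le N$ we define slabs and cells by
\[
P_j=\{x\in\Omega_h:s_j<s<s_{j+1}\},\qquad Q_j=\{x\in\Omega_h:|s-s_j|<2h\}.
\]
Up to a dilation by $h$ and a bounded stretch along the axis, all cells are translates of one domain. Hence the inequalities of the Appendix hold on them, after scaling, with uniform constants. We set
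\[
\tn f_r=\max_j\Big(\fint_{Q_j}|f|^r\Big)^{1/r},\qquad\text{so that }\ \|f\|_r\le C\tn f_r .
\]
Fix a smooth $\Xi:\R\to[0,1]$ which is $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac34,\infty)$. Let $\Xi_j(x)=\Xi(s/h-j)$ for $0\le j<N$, and $\Xi_{-1}=1$, $\Xi_N=0$. The functions $\chi_j=\Xi_{j-1}-\Xi_j$ form a partition of unity on $\Omega_h$. For $\xi\in C_c^\infty((0,L))$ we write $\xi_j=\xi(s_j)$, and $h$ is always so small that $\xi_j=0$ unless $3\le j\le N-3$.

Constants $C$ and terms $o(1)$ are uniform in $t\in[0,T]$ and over all objects obeying the stated bounds. They may depend on those bounds and on $\xi$.

\subsection{Finite viscoelasticity for rods}\label{sec:model}
Fix $0<\alpha\le\beta$ and a bounded, continuous, nondecreasing function $\varpi$ with $\varpi(0)=0$. Let $W^h:\Omega_h\times\R^{3\times3}\to[0,\infty]$ be a Borel function. We assume that $W=W^h(x,\cdot)$ is continuous, is finite exactly on $\{\det F>0\}$, and is $C^1$ there, and we put $S(F)=DW(F)F^T$. Let $\A^h(x)$ and $\D^h(x,Z)$, $Z\in\Sym$, be Borel families of symmetric linear maps on $\Sym$ with eigenvalues in $[\alpha,\beta]$. For almost every $x$ we require:
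\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Frame indifference: $W(RF)=W(F)$ for $R\in\SO(3)$, and $W(I)=0$.
\item\label{M2} Coercivity: $W(F)\ge\alpha\big(\dist^2(F,\SO(3))+\dist^4(F,\SO(3))\big)$.
\item\label{M3} Ball's condition~\cite{B}: $|S(F)|\le\beta(W(F)+1)$.
\item\label{M4} Linearization: $|S(F)-\A^h(x)\sym(F-I)|\le\varpi(|F-I|)\,|F-I|$ if $|F-I|\le\frac12$.
\item\label{M5} Continuity of the viscosity: $|\D^h(x,Z)-\D^h(x,0)|\le\varpi(|Z|)$.
\end{enumerate}
An example is $W=\frac12\A^h(x)Z:Z+(\log\det F)^4$ with $Z=\frac12(F^TF-I)$. By \ref{M1}, $S$ is symmetric and $S(RF)=RS(F)R^T$. We abbreviate $\A=\A^h(x)$ and $\D=\D^h(x,0)$. Splitting the domain according to whether $|Z|\le h^{-1/2}$, we see that for fixed $q>2$
\begin{equation}\label{eq:small}
\|Z\|_2+\|g\|_q\le C\quad\Longrightarrow\quad\|\varpi(h|Z|)\,g\|_2=o(1).
\end{equation}

The admissible deformations, and the admissible variations of such a deformation, are
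\begin{align*}
\Y^h&=\{y\in W^{1,4}(\Omega_h,\R^3):\ y=\id\text{ on }\{s=0\},\ \En^h(y)<\infty\},\\
\mathcal T(y)&=\{\psi\in W^{1,4}(\Omega_h,\R^3):\ \psi=0\text{ on }\{s=0\},\ B:=\nabla\psi(\nabla y)^{-1}\in L^\infty\}.
\end{align*}
If $\nabla y$ and its inverse are bounded, $\mathcal T(y)$ consists of all Lipschitz maps vanishing at $s=0$. We have
\[
\tfrac{\mathrm d}{\mathrm d\sigma}W((I+\sigma B)F)=S((I+\sigma B)F):B(I+\sigma B)^{-1}.
\]
By \ref{M3} and Gronwall's lemma, $W+1$ therefore at most doubles while $|\sigma B|$ is small. Hence $y+\sigma\psi\in\Y^h$ for small $|\sigma|$, and by dominated convergence $\En^h$ and $E$ have the derivatives
\[
\delta\En^h(y)[\psi]=h^{-2}\av{S(\nabla y):B},\qquad\delta E(y)[\psi]=h^{-1}\nabla y^T(\sym B)\nabla y .
\]

A \emph{path} is a map $y\in C([0,T];L^2(\Omega_h))$ with values in $\Y^h$ such that $y(0)=y_0^h$, $\sup_t\En^h(y(t))<\infty$ and $E:=E(y)\in H^1(0,T;L^2(\Omega_h))$. We use three notions of solution.

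\emph{Weak solutions.} These are paths which satisfy, for almost every $t$,
\[
\delta\En^h(y)[\psi]+\av{\D^h(x,hE)\dot E:\delta E(y)[\psi]}=\ell(t,\psi)\qquad\text{for all }\psi\in\mathcal T(y(t)),
\]
and, for every $t$, the energy inequality
\begin{equation}\label{eq:EI}
\F^h(t,y(t))+\int_0^t\av{\D^h(x,hE)\dot E:\dot E}\le\F^h(0,y_0^h)+\int_0^t\partial_t\F^h(t',y(t'))\td t'.
\end{equation}

\emph{Incremental solutions.} Let $T/\tau\in\mathbb N$, $t_k=k\tau$, $\eps>0$ and $y_0=y_0^h$. Given $y_{k-1}$, with strain $E_{k-1}$, let
\[
\mathcal J_k(y)=\F^h(t_k,y)+\tfrac1{2\tau}\av{\D^h(x,hE_{k-1})(E(y)-E_{k-1}):(E(y)-E_{k-1})}.
\]
This functional need not attain its infimum. We ask that $y_k\in\Y^h$ satisfy
\begin{equation}\label{eq:inc}
\mathcal J_k(y_k)\le\mathcal J_k(y_{k-1}),\qquad\mathcal J_k(y_k)\le\mathcal J_k(y)+\eps\|\nabla y-\nabla y_k\|_4\quad\text{for all }y\in\Y^h,
\end{equation}
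and we set $y(t)=y_k$ on $(t_{k-1},t_k]$. Any minimizer satisfies~\eqref{eq:inc}.

\emph{Curves of maximal slope} (used only in Theorem~\ref{thm:hom}(b)). Let $\mathscr D^h(x,\cdot,\cdot)$ be a Borel family of distances on $\Sym$ with $\mathscr D^h(x,Z,Z')^2\ge\alpha|Z-Z'|^2$ and
\begin{equation}\label{eq:dist}
\big|\mathscr D^h(x,Z,Z')^2-\D(Z-Z'):(Z-Z')\big|\le\varpi(|Z|+|Z'|)\,|Z-Z'|^2 .
\end{equation}
Put $\mathcal D^h(y,\bar y)=h^{-1}\|\mathscr D^h(x,hE(y),hE(\bar y))\|_2$, and let $|y'|$ be the metric derivative of a path with respect to $\mathcal D^h$. The slope $|\partial\F^h|(t,y)$ is the infimum of all $c\ge0$ such that $\F^h(t,y)-\F^h(t,\bar y)\le c\,\mathcal D^h(y,\bar y)$ whenever $\mathcal D^h(y,\bar y)$ is small enough. As in~\cite{NR}, a path is a curve of maximal slope if $t\mapsto\F^h(t,y(t))$ is absolutely continuous and, almost everywhere,
\begin{equation}\label{eq:slope}
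\tfrac{\mathrm d}{\mathrm dt}\F^h(t,y(t))\le\partial_t\F^h-\tfrac12|y'|^2-\tfrac12|\partial\F^h|^2 .
\end{equation}

For an incremental solution let $\hat E$ be the piecewise affine interpolant of the $E_k$, and let $E^-=E_{k-1}$ and $t^+=t_k$ on $(t_{k-1},t_k]$. For the other solutions let $\hat E=E^-=E(y)$, $t^+=t$ and $\tau=\eps=0$.

\begin{lemma}\label{lem:apriori}
Incremental solutions exist for all $\tau$ and $\eps$. If $\En^h(y_0^h)\le C$, solutions of all three kinds satisfy
\[
\En^h(y(t))+\|E^-(t)\|_2+\int_0^T\|\partial_t\hat E\|_2^2\le C,\qquad\|\hat E(t)-E(y(t))\|_2\le C\sqrt\tau .
\]
Weak and incremental solutions satisfy, for almost every $t$ and all $\psi\in\mathcal T(y(t))$,
\begin{equation}\label{eq:EL}
\big|\delta\En^h(y)[\psi]+\av{\D^h(x,hE^-)\partial_t\hat E:\delta E(y)[\psi]}-\ell(t^+,\psi)\big|\le\eps\|\nabla\psi\|_4 .
\end{equation}
\end{lemma}

\begin{proof}
By \ref{M2} we have $\|E(y)\|_2^2\le C\En^h(y)$ and $\|\nabla y\|_2\le C(1+h\En^h(y)^{1/2})$. Thus $\mathcal J_k$ is bounded below. By Fatou's lemma it is lower semicontinuous for the norm of $W^{1,4}$, so Ekeland's principle provides $y_k$.

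Integrate~\eqref{eq:slope}, use~\eqref{eq:EI}, or sum the first inequality in~\eqref{eq:inc}. In each case
\[
\En^h(y(t))+\frac\alpha2\int_0^t\|\partial_t\hat E\|_2^2\le C+Ch\sup_{t'}\En^h(y(t'))^{1/2},
\]
which gives the bounds. For incremental solutions, \eqref{eq:EL} follows by inserting $y_k\pm\sigma\psi$ into~\eqref{eq:inc} and letting $\sigma\to0$.
\end{proof}

\subsection{Curvature and orthogonality}
We attach a curvature both to linear strains and to deformations, by a discrete version of the decomposition in~\cite{G}.

Let $\V_h=\{\sym\nabla w:w\in H^1(\Omega_h,\R^3)\}$, which is closed in $L^2$ by Korn's inequality. For $g=\sym\nabla w$ let $\rho_j$ be the $L^2(Q_j)$-orthogonal projection of $w$ onto the infinitesimal rigid motions. Put $\kappa_j=\rho_{j+1}-\rho_j$ and $\zeta_j=\chi_j(w-\rho_j)$, and define $b_j$ by $\nabla\kappa_j=b_j^\times$. Then
\begin{equation}\label{eq:decomp}
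w=\rho_0+\sum_{j<N}\Xi_j\kappa_j+\sum_{j\le N}\zeta_j .
\end{equation}
Korn's inequality gives, for fixed $r\in[2,4]$,
\begin{equation}\label{eq:korn}
\begin{aligned}
h^{-1}\|w-\rho_j\|_{L^r(Q_j)}+\|\nabla(w-\rho_j)\|_{L^r(Q_j)}&\le C\|g\|_{L^r(Q_j)},\\
|b_j|^2+h^{-2}|\kappa_j(x_j)|^2&\le C\fint_{Q_j\cup Q_{j+1}}|g|^2 .
\end{aligned}
\end{equation}
Let $b[g]$ equal $b_j$ on $(s_j,s_{j+1})$ for $j<N$, and zero beyond $s_N$. It depends only on $g$, and $\|b[g]\|_{L^\infty}\le C\tn g_2$.

Next let $y\in\Y^h$ with $\En^h(y)\le C$. Let $R_j$ be the rotation closest to $\fint_{Q_j}\nabla y$, and let $X_j$ be the rigid motion with gradient $R_j$ and the same mean on $Q_j$ as $y$. We set
\[
\tilde y_j=X_j^{-1}\circ y=\id+hf_j,\qquad R_j^TR_{j+1}=\exp(ha_j^\times),\qquad G[y]=\nabla f_j\ \text{ on }P_j,
\]
with $|a_j|$ minimal. Let $a[y]$ be built from the $a_j$ as $b[g]$ was from the $b_j$, and let $R[y]=R_0R_{a[y]}$. Thus $R[y](s_j)=R_j$.

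\begin{lemma}\label{lem:rig}
For small $h$ these objects are well defined, and
\begin{gather}
\sum_jh^{-2}\int_{Q_j}\big(|\nabla f_j|^2+h^{-2}|f_j|^2\big)+\|a[y]\|_{L^2}^2\le C,\label{eq:r1}\\
\fint_{Q_j}|\nabla\tilde y_j-I|^2\le Ch,\qquad\sup_{Q_j}|\tilde y_j-\id|\le Ch^{5/4},\qquad h|a_j|\le Ch^{1/2},\label{eq:r2}\\
\|\nabla y-R[y]\|_2+\Big\|y-\int_0^sR[y]e_1\Big\|_\infty\le Ch,\qquad|R_0-I|\le Ch^{1/4}.\label{eq:r3}
\end{gather}
Moreover $E(y)-\sym G[y]=\frac h2G[y]^TG[y]$ is bounded in $\|\cdot\|_2$, and is $o(1)$ in $\|\cdot\|_r$ for every $r<2$.
\end{lemma}

\begin{proof}
Let $\eta_j=h^{-4}\int_{Q_j}W^h(x,\nabla y)$, so that $\sum_j\eta_j\le C$. By the rigidity estimate, $\fint_{Q_j}\nabla y$ lies within $Ch^{1/2}$ of $\SO(3)$. Hence $R_j$ is unique and depends continuously on this mean. We also have $|F-R_j|^4\le C(|F-R_j|^2+\dist^4(F,\SO(3)))$. Together with \ref{M2}, rigidity therefore gives
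\[
\fint_{Q_j}\big(|\nabla y-R_j|^2+|\nabla y-R_j|^4\big)\le Ch\eta_j .
\]
Comparing neighbouring cells, we obtain $h|a_j|^2\le C(\eta_j+\eta_{j+1})$. The inequalities of Poincar\'e and Morrey now yield \eqref{eq:r1}, \eqref{eq:r2} and the bound on $\nabla y-R[y]$.

The cross-sectional mean of $y$ vanishes at $s=0$ and is within $Ch$ of $y$. This gives the second bound in~\eqref{eq:r3}. The third follows from~\eqref{eq:r2}, since $y=\id$ on $\{s=0\}$. Finally, $E(y)$ and $G[y]$ are bounded in $\|\cdot\|_2$, while $\|hG[y]^TG[y]\|_1\le Ch$. The last claim follows by interpolation.
\end{proof}

We say that $\Theta\in L^2(\Omega_h,\Sym)$ \emph{carries the moment} $M\in\R^3$ if
\[
\av{\Theta:\nabla w}=h\,M\cdot c
\]
for every $w\in H^1(\Omega_h,\R^3)$ which vanishes near $s=0$ and is an infinitesimal rigid motion with gradient $c^\times$ near $s=L$. Every field orthogonal to $\V_h$ carries the moment $0$.

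Further examples come from the cross-section. Suppose $\Theta\in L^2(\omega,\Sym)$ satisfies $\int_\omega\Theta:g=M\cdot b$ for all $g$ of the form~\eqref{eq:H}. Then $\Theta(x'/h)$ carries $M$. Indeed, the terms containing $\partial_2w$ and $\partial_3w$ vanish on each cross-section. The remaining term is a boundary integral at $s=L$, where $\Theta e_1$ has resultant $0$ and moment $M$.

We fix bounded fields $\Sigma_1,\Sigma_2,\Sigma_3$ of this kind with $M=e_1,e_2,e_3$. For $\Sigma_2$ and $\Sigma_3$ we take $e_1\otimes e_1$ times suitable linear functions of $x'$. For $\Sigma_1$ we take $e_1\otimes\upsilon+\upsilon\otimes e_1$, where $\upsilon=(0,\partial_3\phi,-\partial_2\phi)$, $\phi\in C_c^\infty(\omega)$ and $\int_\omega\phi=\frac12$. In particular, $b$ and $c=\int_\omega g_{11}$ in~\eqref{eq:H} are bounded linear functions of $g$. By the inequalities of Korn and Poincar\'e on $\omega$, the space $\HH$ is then closed in $L^2(\omega)$.

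The next lemma is the orthogonality property on which the identification of the limit rests.

\begin{lemma}\label{lem:orth}
Let $\xi\in C_c^\infty((0,L))$. Let $\Theta$ carry the moment $M$, let $g\in\V_h$ and $y\in\Y^h$, and assume $|M|+\|\Theta\|_2+\|g\|_2+\En^h(y)\le C$. Then
\[
\av{\xi\,\Theta:g}=\int_0^L\xi\,M\cdot b[g]+o(1),\qquad\av{\xi\,\Theta:G[y]}=\int_0^L\xi\,M\cdot a[y]+o(1).
\]
If also $\|\Theta\|_q\le C$ for a fixed $q>2$, then $G[y]$ may be replaced by $E(y)$.
\end{lemma}

\begin{proof}
We begin with the second identity. Write $X_j^{-1}\circ X_{j+1}(x)=x_j+\exp(ha_j^\times)(x-x_j)+hp_j$ with $p_j\in\R^3$, and put $k_j(x)=p_j+a_j\times(x-x_j)$. Since $\tilde y_j=X_j^{-1}\circ X_{j+1}\circ\tilde y_{j+1}$, we have $f_j-f_{j+1}=k_j+d_j$, where
\[
d_j=h^{-1}\big(\exp(ha_j^\times)-I-ha_j^\times\big)(x-x_j)+\big(\exp(ha_j^\times)-I\big)f_{j+1}.
\]
By~\eqref{eq:r2}, on $P_j$,
\begin{equation}\label{eq:dj}
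h^{-1}|d_j|+|\nabla d_j|\le Ch^{1/2}\big(|a_j|+h^{-1}|f_{j+1}|+|\nabla f_{j+1}|\big).
\end{equation}
On $P_j$ we also have $\sym\sum_l\chi_l\nabla f_l=\sym G[y]-\Xi_j\sym\nabla d_j$. With~\eqref{eq:r1} this shows that
\[
\av{\xi\,\Theta:G[y]}=\sum_j\xi_j\av{\chi_j\Theta:\nabla f_j}+o(1).
\]
If $\xi_j\neq0$, then $\chi_jf_j$ vanishes near both ends, so $\av{\Theta:\nabla(\chi_jf_j)}=0$. The last sum thus equals
\[
\sum_j\av{\Xi_j'\,\Theta e_1\cdot(\xi_jf_j-\xi_{j+1}f_{j+1})}=\sum_j\av{\Xi_j'\,\Theta e_1\cdot\big(\xi_jk_j+\xi_jd_j+(\xi_j-\xi_{j+1})f_{j+1}\big)}.
\]
By \eqref{eq:dj} and~\eqref{eq:r1}, the terms with $d_j$ and $f_{j+1}$ contribute $O(h^{1/2})$. Since $\Theta$ is symmetric,
\[
\av{\Xi_j'\,\Theta e_1\cdot k_j}=\av{\Theta:\nabla(\Xi_jk_j)}=h\,M\cdot a_j ,
\]
and the second identity follows. The first is the same computation with $f_j=w-\rho_j$, $k_j=\kappa_j$ and $d_j=0$, using~\eqref{eq:korn}. The last claim follows from Lemma~\ref{lem:rig} and H\"older's inequality.
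\end{proof}

\subsection{The relaxation sequence and the memory kernel}
For $f\in L^2(\Omega_h,\Sym)$ let $\Pi f$ be the unique element of $\V_h$ for which $\D\,\Pi f-f$ is orthogonal to $\V_h$. The following estimate takes the place of the equi-integrability used in~\cite{P}.

\begin{lemma}\label{lem:meyers}
There are $q\in(2,4]$ and $C$, depending only on $\alpha$, $\beta$ and $\omega$, such that $\tn{\Pi f}_q\le C\tn f_q$.
\end{lemma}

\begin{proof}
Let $g=\Pi f=\sym\nabla w$. Fix $i$, let $\mu_j=e^{-\delta|j-i|}$ with $\delta\le1$, and test with
\[
v=\sum_j\chi_j\Big(\mu_j(w-\rho_j)+\sum_{l<j}\mu_l\kappa_l\Big).
\]
On $P_j$ with $j<N$ we have
\[
\sym\nabla v=\Big(\sum_l\chi_l\mu_l\Big)g+(\mu_{j+1}-\mu_j)\,\Xi_j'\,\sym\big((w-\rho_{j+1})\otimes e_1\big),
\]
and on $P_N$ the last term is absent. Hence~\eqref{eq:korn} and Young's inequality give
\[
\sum_j\mu_j\int_{Q_j}|g|^2\le C\delta\sum_j\mu_j\int_{Q_j}|g|^2+C\sum_j\mu_j\int_{Q_j}|f|^2 .
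\]
Choosing $\delta$ small, we obtain $\tn g_2\le C\tn f_2$.

Now let $U_\varrho$ be the intersection of $\Omega_h$ with a ball of radius $\varrho\le ch$ centered in $\overline\Omega_h$. Test with $\eta^2(w-\rho)$, where $\eta$ is a cut-off function between the balls of radii $\varrho$ and $2\varrho$, and $\rho$ is an infinitesimal rigid motion. This gives
\[
\int_{U_\varrho}|g|^2\le C\int_{U_{2\varrho}}\big(\varrho^{-2}|w-\rho|^2+|f|^2\big).
\]
Between $U_{2\varrho}$ and $U_{C\varrho}$ lies a Lipschitz domain whose shape is controlled by $\omega$. On it we use Korn's inequality in $L^{6/5}$ and the embedding $W^{1,6/5}\subset L^2$, and find
\[
\fint_{U_\varrho}|g|^2\le C\Big(\fint_{U_{C\varrho}}|g|^{6/5}\Big)^{5/3}+C\fint_{U_{C\varrho}}|f|^2 .
\]
Gehring's lemma, applied to $|g|$ and $|f|$ extended by zero, yields $\tn g_q\le C(\tn g_2+\tn f_q)$ for some $q>2$.
\end{proof}

We fix this $q$ and write $\tn\cdot=\tn\cdot_q$. The operator $\mathcal Lg=\Pi(\A g)$ on $\V_h$ is bounded for this norm, uniformly in $h$. Our \emph{relaxation sequence} is
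\[
g_i^h(t)=\exp(-t\mathcal L)\,\Pi\big(\Sigma_i(x'/h)\big),\qquad i=1,2,3 .
\]
It is the strain rate of the linearized rod under a constant terminal couple. By construction,
\begin{equation}\label{eq:gi}
\begin{gathered}
\tn{g_i^h(t)}+\tn{\dot g_i^h(t)}\le Ce^{Ct},\\
\D g_i^h(0)\text{ carries the moment }e_i,\qquad\D\dot g_i^h(t)+\A g_i^h(t)\text{ carries the moment }0 .
\end{gathered}
\end{equation}
We define
\[
\K^h_{il}(t,s)=\fint_{h\omega}g_i^h(t):\Sigma_l(x'/h)\td x',\qquad a^h_{\circ,i}(t,s)=\fint_{h\omega}\D g_i^h(t):E(y_0^h)\td x'.
\]

\begin{prop}\label{prop:kernel}
Let $\En^h(y_0^h)\le C$. There are a subsequence and locally Lipschitz maps $\K:[0,\infty)\to L^\infty((0,L),\R^{3\times3})$ and $a_\circ:[0,\infty)\to L^2((0,L),\R^3)$ such that, for every $\xi\in C([0,L])$ and locally uniformly in $t$,
\[
\int_0^L\xi\,\K^h(t)\to\int_0^L\xi\,\K(t),\qquad\int_0^L\xi\,a_\circ^h(t)\to\int_0^L\xi\,a_\circ(t).
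\]
If $t_h\to t$, then $b[g_i^h(t_h)]\to(\K_{il}(t))_l$ weakly$*$ in $L^\infty$. Moreover $\K$ is symmetric, and
\[
C^{-1}e^{-\beta t/\alpha}I\le\K(t,s)\le Ce^{-\alpha t/\beta}I .
\]
\end{prop}

\begin{proof}
Let $m_j=\max_{P_j}|\xi|$. By~\eqref{eq:gi}, on bounded time intervals $\int\xi\,\K^h$ and its time derivative are bounded by $C\sum_jhm_j$. Likewise $\int\xi\,a_\circ^h$ and its time derivative are bounded by $C(\sum_jhm_j^2)^{1/2}$. These bounds tend to $C\|\xi\|_{L^1}$ and $C\|\xi\|_{L^2}$. The Arzel\`a--Ascoli theorem, applied for a countable dense set of $\xi$, gives the first claim. The second follows from Lemma~\ref{lem:orth} with $\Theta=\Sigma_l(x'/h)$.

Now let $0\le\xi\in C_c^\infty((0,L))$ and $\Phi_{il}(t,t')=\av{\xi\,\D g_i^h(t):g_l^h(t')}$. By \eqref{eq:gi} and Lemma~\ref{lem:orth}, both partial derivatives of $\Phi_{il}$ equal $-\av{\xi\,\A g_i^h(t):g_l^h(t')}+o(1)$. Therefore
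\[
\Phi_{il}(t,t')=\Phi_{il}(t+t',0)+o(1)\to\int_0^L\xi\,\K_{il}(t+t'),
\]
and $\K$ is symmetric. For $M\in\R^3$, the function $\phi(t)=M\cdot\Phi(t,t)M\ge0$ satisfies
\[
-\tfrac{2\beta}\alpha\phi-o(1)\le\dot\phi\le-\tfrac{2\alpha}\beta\phi+o(1).
\]
It remains to bound $\K(0)$ from below. The field $u=\sym((M\times\mathfrak p(x'/h))\otimes e_1)$ belongs to $\V_h$, by~\eqref{eq:SV} below. Lemma~\ref{lem:orth}, used for $\Sigma_i$ and for $\D g_i^h(0)$, gives
\[
|M|^2\int\xi=\sum_iM_i\av{\xi\,\D g_i^h(0):u}+o(1)\le C|M|\Big(\phi(0)\int\xi\Big)^{1/2}+o(1).\qedhere
\]
\end{proof}

We used here that for $b\in L^2((0,L),\R^3)$ and $\vartheta=h^{-1}\int_0^sb$,
\begin{equation}\label{eq:SV}
\sym\nabla\Big(\vartheta\times\mathfrak p(x')+\int_0^s\vartheta\times e_1\Big)=\sym\big((b\times\mathfrak p(x'/h))\otimes e_1\big).
\end{equation}

\begin{remark}
The memory in~\eqref{eq:limit} cannot be avoided. Let $\A^h$ and $\D^h$ be multiplication by scalars $\mathsf a^h(s)$ and $\mathsf d^h(s)$. By~\eqref{eq:SV}, $g_2^h(t)=(\mathsf d^h)^{-1}\exp(-t\mathsf a^h/\mathsf d^h)\Sigma_2$. Hence $\K_{22}$ is a constant multiple of the weak limit of $(\mathsf d^h)^{-1}\exp(-t\mathsf a^h/\mathsf d^h)$. Fine layering can thus produce a continuum of relaxation times.
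\end{remark}

\subsection{The limit equations}
From $(R_aR_{\tilde a}^T)'=R_a(a-\tilde a)^\times R_{\tilde a}^T$ and the definition of $\M$ we obtain
\begin{equation}\label{eq:lip}
\begin{aligned}
\|R_a-R_{\tilde a}\|_{L^\infty}&\le C\|a-\tilde a\|_{L^1},\\
\|\M(t,R)-\M(t,\tilde R)\|_{L^\infty}&\le C\|R-\tilde R\|_{L^\infty}.
\end{aligned}
\end{equation}
By the compact embedding of $H^1$, weak convergence of $a$ in $L^2$ implies uniform convergence of $R_a$. If $\theta=\int_0^sRb$, an integration by parts gives
\begin{equation}\label{eq:work}
\int_0^Ln\cdot(\theta\times Re_1)=\int_0^L\M(t,R)\cdot b .
\end{equation}

\begin{lemma}\label{lem:limit}
Equation~\eqref{eq:limit} has a unique solution in $C([0,T];L^2)$. In the setting of Theorem~\ref{thm:hom}, equip $\mathcal X$ with the inner product $\int_\Omega\D g:\tilde g$, and let
\[
\F^0(t,E)=\frac12\int_\Omega\A E:E-\int_0^Ln(t)\cdot R_{\bb(E)}e_1 .
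\]
Then \eqref{eq:flow} reads $\dot E=-\nabla\F^0(t,E)$, and it has a unique solution for every $E_0\in\mathcal X$.
\end{lemma}

\begin{proof}
By~\eqref{eq:lip}, the right-hand side of~\eqref{eq:limit} is a contraction for the norm $\sup_te^{-\lambda t}\|a(t)\|_{L^2}$ if $\lambda$ is large. The derivative of $R_a$ in the direction $b$ is $\theta^\times R_a$ with $\theta=\int_0^sR_ab$. So~\eqref{eq:work} identifies~\eqref{eq:flow} as the gradient flow. By~\eqref{eq:lip}, $\nabla\F^0$ is continuous in $t$ and globally Lipschitz in $E$.
\end{proof}

\section{Proof of the main theorems}

The central step is to turn a linear strain into an admissible variation of a given deformation.

\begin{prop}\label{prop:test}
Let $\xi\in C_c^\infty((0,L))$, $y\in\Y^h$ and $g\in\V_h$, with $\En^h(y)+\tn g\le C$. For small $h$ there is $\psi\in\mathcal T(y)$ such that $\|\nabla\psi\|_4\le C$ and
\begin{align}
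\|\delta E(y)[\psi]-\xi g\|_2&=o(1),\label{eq:t1}\\
\delta\En^h(y)[\psi]&=\av{\xi\,\A E(y):g}+o(1),\label{eq:t2}\\
\ell(t,\psi)&=\int_0^L\xi\,b[g]\cdot\M(t,R[y])+o(1).\label{eq:t3}
\end{align}
\end{prop}

\begin{proof}
Write $g=\sym\nabla w$ and use the decomposition~\eqref{eq:decomp}. We treat its two sums separately. Only indices with $\xi_j\ne0$ matter.

\step{The rigid increments}
Define
\[
u_j=\begin{cases}0&\text{for }s\le s_j,\\ (\Xi_j\kappa_j)\circ\tilde y_j&\text{on }P_j,\\ \kappa_j\circ\tilde y_j&\text{for }s\ge s_{j+1}.\end{cases}
\]
By~\eqref{eq:r2}, $\Xi_j\circ\tilde y_j$ equals $0$ near the left face of $P_j$ and $1$ near the right face. Hence $u_j\in W^{1,4}(\Omega_h)$. The matrix $U_j=\nabla u_j(\nabla\tilde y_j)^{-1}$ vanishes to the left of $P_j$, and equals the skew matrix $b_j^\times$ to the right of it. By~\eqref{eq:korn}, $|\nabla(\Xi_j\kappa_j)|+h|\nabla^2(\Xi_j\kappa_j)|\le C$ within distance $h$ of $P_j$. Using~\eqref{eq:r2} again, we obtain
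\begin{equation}\label{eq:U}
U_j=\nabla(\Xi_j\kappa_j)\circ\tilde y_j=\nabla(\Xi_j\kappa_j)+O(h^{1/4})\qquad\text{on }P_j .
\end{equation}

\step{The oscillating part}
We apply Lipschitz truncation on $Q_j$ twice, scaled to size $h$.

First we truncate $\tilde y_j-\id$ in $W^{1,2}$ at the level $h^{1/4}$. By~\eqref{eq:r2} this gives $Y_j:\R^3\to\R^3$ with
\[
h^{-1}|Y_j-\id|+|\nabla Y_j-I|\le Ch^{1/4},\qquad|Q_j\cap\{Y_j\ne\tilde y_j\}|\le Ch^{1/2}|Q_j| .
\]
For small $h$, the map $Y_j$ is a homeomorphism of $\R^3$ whose inverse has Lipschitz constant at most $2$.

Next we truncate $w-\rho_j$ in $W^{1,q}$ at the level $\lambda=h^{-1/8}$. By~\eqref{eq:korn} this gives $z_j:\R^3\to\R^3$ with
\[
h^{-1}|z_j|+|\nabla z_j|\le C\lambda,\qquad|Q_j\cap\{z_j\ne w-\rho_j\}|\le C\lambda^{-q}|Q_j| .
\]
Let $N_j$ be the union of the two exceptional sets. Since $q\le4$, we have $|N_j|\le C\lambda^{-q}|Q_j|$. We define
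\[
v_j=(\chi_jz_j)\circ Y_j^{-1}\circ\tilde y_j\quad\text{on }Q_j,\qquad v_j=0\quad\text{elsewhere}.
\]
As $|Y_j^{-1}\circ\tilde y_j-\id|\le Ch^{5/4}$ on $Q_j$, the function $v_j$ is supported in $\{|s-s_j|<h\}$, and it belongs to $W^{1,4}(\Omega_h)$.

On $Q_j$ it is a $C\lambda$-Lipschitz function of $\tilde y_j$. Difference quotients along lines show that, almost everywhere, $|\nabla v_j\,e|\le C\lambda|\nabla\tilde y_j\,e|$ for all $e\in\R^3$. Thus $V_j=\nabla v_j(\nabla\tilde y_j)^{-1}$ satisfies $|V_j|\le C\lambda$.

On $Q_j\setminus N_j$ we have $v_j=\zeta_j$ and $\tilde y_j=Y_j$. Hence $V_j=\nabla\zeta_j(\nabla Y_j)^{-1}$ almost everywhere on this set. On $N_j$ we use the bound on $V_j$, H\"older's inequality and $\fint_{Q_j}|\nabla\zeta_j|^q\le C$. Together this gives
\begin{equation}\label{eq:V}
\fint_{Q_j}|V_j-\nabla\zeta_j|^2\le C\big(h^{1/2}+\lambda^{2-q}\big)=o(1).
\end{equation}

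\step{The test function}
Let
\[
\psi=h\sum_j\xi_jR_j(u_j+v_j),\qquad\text{so that}\qquad B=h\sum_j\xi_jR_j(U_j+V_j)R_j^T .
\]
On $P_j$, the terms $U_l$ with $l<j$ add up to the skew matrix $(h\sum_{l<j}\xi_lR_lb_l)^\times$. The only other terms present are $U_j$, $V_j$ and $V_{j+1}$. With $\theta=\int_0^s\xi R[y]b[g]$ we therefore have
\begin{equation}\label{eq:B}
\|B-\theta^\times\|_\infty\le Ch^{1/2}.
\end{equation}
Hence $B$ is bounded and $\|\nabla\psi\|_4\le C$. Since $\psi$ vanishes near $s=0$, it belongs to $\mathcal T(y)$.

Define $H=h^{-1}R_j^T(\sym B)R_j$ on $P_j$. By~\eqref{eq:decomp}, $g=\sym\nabla(\Xi_j\kappa_j+\zeta_j+\zeta_{j+1})$ on $P_j$. Combining \eqref{eq:U} and \eqref{eq:V} with $|R_{j+1}-R_j|\le Ch^{1/2}$ and $|\xi_{j+1}-\xi_j|\le Ch$, we find
\begin{equation}\label{eq:Hb}
\|H\|_\infty\le Ch^{-1/8},\qquad\|H-\xi g\|_2=o(1).
\end{equation}

\step{The three variations}
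Write $G=G[y]$, so that $\nabla y=R_j(I+hG)$ on $P_j$. Then $\delta E(y)[\psi]=(I+hG)^TH(I+hG)$. By Lemma~\ref{lem:rig}, both $G$ and $h|G|^2$ are bounded in $\|\cdot\|_2$. Hence $\|\delta E(y)[\psi]-H\|_2\le Ch\|H\|_\infty$, which proves~\eqref{eq:t1}.

By frame indifference, $\delta\En^h(y)[\psi]=\av{h^{-1}S(I+hG):H}$. Let $O=\{h|G|>\frac12\}$, and note that $\av{1_O}\le Ch^2$. By \ref{M3},
\[
\av{1_O\,(h^{-1}|S(I+hG)|+|G|)}\le Ch .
\]
Outside $O$ we use \ref{M4}. With \eqref{eq:Hb} and~\eqref{eq:small} we obtain
\[
\big|\delta\En^h(y)[\psi]-\av{\A\sym G:H}\big|\le Ch\|H\|_\infty+\|G\|_2\,\|\varpi(h|G|)H\|_2=o(1).
\]
We now replace $H$ by $\xi g$. Since $\|g\|_q\le C$, Lemma~\ref{lem:rig} then allows us to replace $\sym G$ by $E(y)$. This proves~\eqref{eq:t2}.

Finally, $\ell(t,\psi)=\av{n\cdot B\,\nabla y\,e_1}$. So~\eqref{eq:t3} follows from \eqref{eq:B}, \eqref{eq:r3} and~\eqref{eq:work}.
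\end{proof}

\step{The equation tested with a linear strain}
Let $y^h$ be as in Theorem~\ref{thm:main}. We write $a^h(t)=a[y^h(t)]$ and $R^h(t)=R[y^h(t)]$. These are measurable in $t$, because the cell means of $\nabla y^h(t)$ are continuous or piecewise constant in $t$.

At a time when~\eqref{eq:EL} holds, we insert the test function of Proposition~\ref{prop:test}. By \ref{M5} and~\eqref{eq:small} we may replace $\D^h(x,hE^-)$ by $\D$. By Lemma~\ref{lem:apriori} we may replace $E(y^h)$ by $\hat E^h$, and by the continuity of $n$ we may replace $t^+$ by $t$. Thus, for almost every $t$ and all $g\in\V_h$ with $\tn g\le C$,
\begin{equation}\label{eq:tested}
\Big|\av{\xi\,(\D\,\partial_t\hat E^h+\A\hat E^h):g}-\int_0^L\xi\,b[g]\cdot\M(t,R^h(t))\Big|\le o(1)\big(1+\|\partial_t\hat E^h(t)\|_2\big).
\end{equation}
The test function no longer appears here, so its dependence on time plays no role.

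\step{Identification of the limit}
Fix $t\in[0,T]$ and $i\in\{1,2,3\}$. For $0<t'<t$, with $g_i^h$ and $\dot g_i^h$ evaluated at $t-t'$, we have
\[
\frac{\mathrm d}{\mathrm dt'}\av{\xi\,\D g_i^h:\hat E^h(t')}=\av{\xi\,(\D\,\partial_t\hat E^h+\A\hat E^h)(t'):g_i^h}-\av{\xi\,(\D\dot g_i^h+\A g_i^h):\hat E^h(t')}.
\]
The first term on the right is given by~\eqref{eq:tested}. The second is $o(1)$, by \eqref{eq:gi} and Lemmas~\ref{lem:apriori} and~\ref{lem:orth}. By the same lemmas,
\[
\av{\xi\,\D g_i^h(0):\hat E^h(t)}=\int_0^L\xi\,a_i^h(t)+o(1).
\]
Integrating over $t'$, we obtain, uniformly in $t$,
\begin{equation}\label{eq:almost}
\int_0^L\xi\,a_i^h(t)=\int_0^L\xi\,a_{\circ,i}^h(t)+\int_0^t\!\int_0^L\xi\,b[g_i^h(t-t')]\cdot\M(t',R^h(t'))\td s\td t'+o(1).
\end{equation}

Let $a$ be the solution of~\eqref{eq:limit}, and consider the bounded measurable function
\[
d(t)=\limsup_{h\to0}\|R^h(t)-R_{a(t)}\|_{L^\infty}.
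\]
Let $t_h\to t$, and take any subsequence along which $a^h(t_h)\weakly\tilde a$ in $L^2$. Such subsequences exist by~\eqref{eq:r1}, and along them $R^h(t_h)\to R_{\tilde a}$ uniformly, by~\eqref{eq:r3}.

We use~\eqref{eq:almost} at the time $t_h$. If $R^h(t')$ is replaced by $R_{a(t')}$, the right-hand side converges to $\int\xi\,a_i(t)$, by Proposition~\ref{prop:kernel} and dominated convergence. The error of this replacement is controlled by~\eqref{eq:lip}, the $L^\infty$ bound on $b[g_i^h]$ and Fatou's lemma. We arrive at
\[
\Big|\int_0^L\xi\,(\tilde a-a(t))\Big|\le C\|\xi\|_{L^1}\int_0^td(t')\td t',
\]
where $C$ does not depend on $\xi$. By~\eqref{eq:lip} it follows that $\|R_{\tilde a}-R_{a(t)}\|_{L^\infty}\le C\int_0^td$.

The choice $t_h=t$ gives $d(t)\le C\int_0^td$, so $d=0$ by Gronwall's lemma. For general $t_h$ we then get $\tilde a=a(t)$. Hence $R^h\to R_a$ uniformly on $[0,T]\times[0,L]$. In view of~\eqref{eq:r3}, Theorem~\ref{thm:main} is proved.\qed

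\step{Rods which are homogeneous along the axis}
We turn to Theorem~\ref{thm:hom}, and first consider solutions of any of the three kinds. By Lemma~\ref{lem:apriori}, along a subsequence $\hat E^h\weakly E$ in $H^1(0,T;L^2(\Omega))$, and $E(0)=E_0$. For every $t$, both $E(y^h(t))$ and $\sym G[y^h(t)]$ then converge weakly to $E(t)$, by Lemmas~\ref{lem:apriori} and~\ref{lem:rig}.

We apply Lemma~\ref{lem:orth} with $\Theta\in\HH^\perp$, and obtain $E(t)\in\mathcal X$. With $\Theta=\Sigma_i$ it gives $a^h(t)\weakly\bb(E(t))$. Hence $R^h(t)\to R_{\bb(E(t))}$ uniformly, and $\nabla y^h(t)\to R_{\bb(E(t))}$ in $L^2(\Omega)$.

Let $g$ be as in~\eqref{eq:H}, with $\varphi$ smooth up to the boundary. Adding $cse_1+h\varphi(x'/h)$ to the displacement in~\eqref{eq:SV}, we see that $g(x'/h)\in\V_h$. This field is bounded, and $b[g(x'/h)]\to\bb(g)$ weakly$*$ by Lemma~\ref{lem:orth}. Finite sums of products $\xi g$ form a dense subspace $\mathcal X_0$ of $\mathcal X$.

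For weak and incremental solutions we multiply~\eqref{eq:tested} by a continuous function of time, integrate, and let $h\to0$. This gives~\eqref{eq:flow}, first for test fields in $\mathcal X_0$ and then, by density, in $\mathcal X$. The solution is unique by Lemma~\ref{lem:limit}, so the whole sequence converges. This proves (a).

\step{Curves of maximal slope and convergence of energies}
For (b) we follow the scheme of Sandier and Serfaty~\cite{S}, as in~\cite{NR}. By \ref{M4} and $W(I)=0$,
\[
h^{-2}W(I+hG)\ge\tfrac12\A\sym G:\sym G-o(1)|G|^2\qquad\text{if }|G|\le h^{-1/2}.
\]
Discarding a set of vanishing measure does not change weak limits in $L^2$. Hence
\begin{equation}\label{eq:lsc}
\liminf_{h\to0}\En^h(y^h(t))\ge\frac12\int_\Omega\A E(t):E(t).
\end{equation}
The load terms converge for every $t$, and $\partial_t\F^h(\cdot,y^h)\to\partial_t\F^0(\cdot,E)$ in $L^1(0,T)$ by dominated convergence.

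Let $y^h$ be curves of maximal slope. The same truncation and~\eqref{eq:dist} give
\[
\liminf_{h\to0}\mathcal D^h(y^h(t),y^h(t'))\ge\|E(t)-E(t')\|_{\mathcal X}.
\]
Taking the supremum over partitions of $[0,t]$, we deduce $\liminf\int_0^t|(y^h)'|^2\ge\int_0^t\|\dot E\|_{\mathcal X}^2$.

To bound the slope, fix $t$ and $g\in\mathcal X_0$. Let $\psi$ be the sum of the test functions which Proposition~\ref{prop:test} provides for $y=y^h(t)$ and the terms of $g$. By \eqref{eq:dist}, \eqref{eq:t1} and~\eqref{eq:small},
\[
\gamma_h:=\limsup_{\sigma\to0}|\sigma|^{-1}\mathcal D^h(y+\sigma\psi,y)\le\|g\|_{\mathcal X}+o(1).
\]
The definition of the slope, together with \eqref{eq:t2} and~\eqref{eq:t3}, gives
\[
\tfrac12|\partial\F^h|^2\ge-\delta\En^h(y)[\psi]+\ell(t,\psi)-\tfrac12\gamma_h^2,
\]
and the lower limit of the right-hand side is at least $-(\nabla\F^0(t,E(t)),g)_{\mathcal X}-\frac12\|g\|^2_{\mathcal X}$. Taking the supremum over $g$, we obtain $\liminf|\partial\F^h|\ge\|\nabla\F^0\|_{\mathcal X}$.

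By~\eqref{eq:slope}, the measurable function $\partial_t\F^h-\frac{\mathrm d}{\mathrm dt}\F^h-\frac12|(y^h)'|^2$ dominates $\frac12|\partial\F^h|^2$. We apply Fatou's lemma to it and use the convergence of the initial energies. This yields
\begin{equation}\label{eq:EDI}
\limsup_{h\to0}\F^h(t,y^h(t))+\frac12\int_0^t\big(\|\dot E\|_{\mathcal X}^2+\|\nabla\F^0\|_{\mathcal X}^2\big)\le\F^0(0,E_0)+\int_0^t\partial_t\F^0 .
\end{equation}
By the chain rule, this is the same as
\[
\limsup_{h\to0}\F^h(t,y^h(t))-\F^0(t,E(t))+\frac12\int_0^t\|\dot E+\nabla\F^0\|_{\mathcal X}^2\le0 .
\]
The difference of the first two terms is nonnegative by~\eqref{eq:lsc}. Therefore $E$ solves~\eqref{eq:flow} and the energies converge. By uniqueness, no subsequence is needed.

For weak solutions, \ref{M5} and truncation show that the lower limit of the dissipation in~\eqref{eq:EI} is at least $\int_0^t\|\dot E\|_{\mathcal X}^2$. Since $\dot E=-\nabla\F^0$ by (a), inequality~\eqref{eq:EDI} holds again, and the energies converge. This completes the proof of Theorem~\ref{thm:hom}.\qed

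\appendix
\section{Appendix}
We collect the standard results used above. Here $U\subset\R^3$ is a bounded, connected Lipschitz domain, and $1<r<\infty$.

\begin{prop}[Rigidity and Korn's inequality, see~\cite{FJM}]
For every $y\in H^1(U,\R^3)$ there is $R\in\SO(3)$ with
\[
\|\nabla y-R\|_{L^2(U)}\le C\|\dist(\nabla y,\SO(3))\|_{L^2(U)}.
\]
If $w\in H^1(U,\R^3)$, and $\rho$ is its $L^2$-orthogonal projection onto the infinitesimal rigid motions, then $\|w-\rho\|_{W^{1,r}(U)}\le C\|\sym\nabla w\|_{L^r(U)}$.
\end{prop}

\begin{prop}[Lipschitz truncation, see~\cite{EG,FJM}]
For $v\in W^{1,r}(U,\R^3)$ and $\lambda>0$ there is $v_\lambda:\R^3\to\R^3$ with $\|v_\lambda\|_{W^{1,\infty}(\R^3)}\le C\lambda$ and
\[
|U\cap\{v_\lambda\ne v\}|\le C\lambda^{-r}\|v\|^r_{W^{1,r}(U)} .
\]
\end{prop}

\begin{prop}[Gehring's lemma, see {\cite[Chapter V]{Gi}}]
Let $u,v\in L^2(\R^3)$ be nonnegative, and let $K\ge2$. Suppose that for all balls of radius $\varrho\le\varrho_0$
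\[
\fint_{B_\varrho}u^2\le K\Big(\fint_{B_{K\varrho}}u^{6/5}\Big)^{5/3}+K\fint_{B_{K\varrho}}v^2 .
\]
Then there are $q\in(2,4]$ and $C$, depending only on $K$, such that for all balls of radius $\varrho\le\varrho_0/2$
\[
\Big(\fint_{B_\varrho}u^q\Big)^{1/q}\le C\Big(\fint_{B_{2\varrho}}u^2\Big)^{1/2}+C\Big(\fint_{B_{2\varrho}}v^q\Big)^{1/q}.
\]
\end{prop}

\begin{prop}[Ekeland's principle~\cite{E}]
Let $\mathcal J$ be lower semicontinuous and bounded below on a complete metric space $(X,d)$, with values in $\R\cup\{\infty\}$. If $\mathcal J(x_0)<\infty$ and $\eps>0$, there is $x_1\in X$ with $\mathcal J(x_1)\le\mathcal J(x_0)$ and $\mathcal J(x_1)\le\mathcal J(x)+\eps\,d(x,x_1)$ for all $x\in X$.
\end{prop}

\end{document}
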